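# Fpqc descent for Artin $n$-stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toën proved that derived Artin $n$-stacks satisfy descent along faithfully flat maps of finite presentation. We remove the finite presentation hypothesis, under conditions that involve only the second and higher diagonals. In particular, every algebraic stack with quasi-separated diagonal is an fpqc stack. Examples show that none of the conditions can be dropped. We also prove that fpqc descent is effective for separated, finitely presented algebraic spaces.

## 1. Introduction

### Known results

Toën [T1, Thm. 2.1], extending a theorem of Artin, proved that the étale topology with smooth atlases and the fppf topology with flat atlases define the same derived Artin $n$-stacks. Thus Artin $n$-stacks satisfy fppf descent, and being an Artin stack is an fppf-local condition.

For the fpqc topology, the best results I know are the following.

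* Algebraic spaces are fpqc sheaves (Gabber, [SP, 0APL]).
* Algebraic stacks with ind-quasi-affine diagonal are fpqc stacks [SP, 0GRH].
* Fpqc descent holds for torsion étale cohomology (see [BM]) and for the flat cohomology of finite locally free commutative groups [ČS, §5.5]. This treats the corresponding stacks $K(G,n)$.
* For $\mathbb G_m$-gerbes, see [St] over G-rings, and the descent statement in [BG]. I claim no priority for $K(\mathbb G_m,2)$.

These results do not cover general quasi-separated algebraic stacks, or even the classifying stack of an abelian scheme.

### New results

Let $\Delta^1$ be the diagonal of a stack $X$, and let $\Delta^{i+1}$ be the diagonal of $\Delta^i$. For a geometric point $x$, let $\pi_i(X,x)$ be the fppf homotopy sheaf. Call an algebraic group *almost unipotent* if, over an algebraic closure, its reduced identity component is unipotent. Finite group schemes and unipotent groups are examples.

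**Definition.** An Artin $n$-stack $X$ is *admissible* if

* (a) $\Delta^i$ is quasi-compact for all $i\ge2$;
* (b) $\pi_2(X,x)$ is affine for all $x$;
* (c) $\pi_i(X,x)$ is almost unipotent for all $i\ge3$ and all $x$.

Under (a), these homotopy sheaves are algebraic groups (§2). A derived Artin stack is admissible if its classical truncation is.

**Theorem A.** *Let $X$ be an admissible derived Artin $n$-stack. For every fpqc hypercover $A\to B^\bullet$ of simplicial commutative rings, $X(A)\to\operatorname{Tot}X(B^\bullet)$ is an equivalence.*

The rings are arbitrary, $X$ need not be locally of finite type, and $\pi_1$ need not be affine.

**Corollary.**

1. *Every algebraic stack with quasi-separated diagonal is an fpqc stack.*
2. *Let $G$ be a flat, locally finitely presented, quasi-separated group algebraic space. Every fpqc $G$-torsor is fppf-locally trivial, hence an algebraic space.*
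3. *Let $G$ be commutative, flat and finitely presented. Then $H^i_{\rm fppf}(-,G)=H^i_{\rm fpqc}(-,G)$ for $i\le2$ if the fibres of $G$ are affine, and for all $i$ if they are almost unipotent.*

Part 1 is a special case of Theorem A. For parts 2 and 3, apply it to the stacks $K(G,i)$, which are Artin by [T1, Cor. 3.2].

**Theorem B.** *Let $A\to B$ be faithfully flat, and let $F$ be an fpqc sheaf of sets on $A$-algebras. If $F_B$ is a separated algebraic space of finite presentation over $B$, then $F$ is an algebraic space.*

**Theorem C.** *Work over $\mathbb C$.*

1. *Let $G$ be a commutative algebraic group. Then $K(G,n)$ satisfies fpqc descent if and only if it is admissible, that is, if and only if $n\le1$, or $n=2$ and $G$ is affine, or $G^0$ is unipotent.*
2. *The stacks $K(\mathbb Z,2)$ and $B(\mathbb G_a/\mathbb Z)$ do not satisfy fpqc descent. There is a non-effective fpqc descent datum on a smooth algebraic space.*

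So $B(\mathbb G_a/\mathbb Z)$, $K(E,2)$ for an elliptic curve $E$, and $K(\mathbb G_m,3)$ show respectively that (a), (b) and (c) cannot be dropped.

### Method

A flat cover of a valuation ring is a filtered limit of fppf covers, so Toën's theorem applies to it. We reduce to valuation rings by proving excision for Milnor squares and for certain blow-ups. Excision is proved by a joint induction with an algebraization theorem for higher stacks.

Several ideas come from earlier work. Deducing descent from algebraization follows Halpern-Leistner and Preygel [HLP]. For 1-stacks, algebraization, formal gluing and Milnor excision are treated in [HR2], [HR3] and [AHHR]. Our use of stratifications and of Popescu's theorem is modelled on those papers. The blow-up square is a classical form of one in [KST], and the reduction to valuation rings is in the spirit of [BM].

## 2. Preliminaries

Rings and stacks are classical unless stated otherwise. We use $m$-geometric stacks [TV, §1.3.3], indexed as in [T1], so that $0$-geometric means affine. A *chart* is a smooth map from an affine scheme. *Finitely presented* (f.p.) includes quasi-compactness of the morphism and of all its diagonals. A functor on algebras is *finitary* if it preserves filtered colimits.

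For a stack $F$ over a scheme $Y$ and a $Y$-scheme $T$, we write $F(T)$ for the space of $Y$-maps. We write $T/I$ for the closed subscheme cut out by $I$.

We use the following standard facts.

**(F1)** An $m$-geometric stack has $m$-truncated values. A locally finitely presented stack is finitary. Totalizations of uniformly truncated spaces commute with filtered colimits.

**(F2)** Finitely presented Artin stacks, their morphisms, and smoothness descend to a finite stage of a filtered colimit of base rings [KP, §2.1].

**(F3)** Let $T_0\subset T$ be a square-zero extension with ideal $N$. The extensions of $x\in F(T_0)$ to $T$ are, functorially, the nullhomotopies of an obstruction in $\operatorname{Map}(x^*L_F,N[1])$ [TV, §1.4]. If $F$ is smooth over the base, then $L_F$ is perfect with connective dual. If $F$ is f.p. over a noetherian base, then $L_F\in D^-_{\rm coh}$.

**(F4)** A regular map of noetherian rings is a filtered colimit of smooth maps (Popescu, [SP, 07GC]). A noetherian $J$-adically complete ring $R$, with $R/J$ of finite type over $\mathbb Z$, is excellent [KS].

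**(F5)** Let $(C,f)$ be a henselian pair. Torsion étale cohomology is unchanged by restriction from $C$ to $C/f$ [G]. If $C$ is noetherian, it is also unchanged by pullback from $C[1/f]$ to $\widehat C[1/f]$ (Fujiwara–Gabber; see [BM, §6]).

Call an Artin stack *good* if $\Delta^i$ is quasi-compact for all $i\ge1$, its groups $\pi_1$ are affine, and its groups $\pi_i$ are almost unipotent for $i\ge2$. Good stacks are admissible.

If $X$ is admissible and $T,T'$ are separated schemes over $X$, then $T\times_XT'$ is good. So is $\operatorname{Isom}(x,y)$ for $x,y\in X(T)$. Indeed, these constructions shift the diagonals and the homotopy groups down by one.

Let $F$ be f.p. over a noetherian scheme. Say that $F$ has *flat loops* if, for every scheme $T$, every $s\in F(T)$ and every $k\ge1$, the loop stack $\Omega^k_sF$ is flat over $T$. The next lemma is essentially the gerbe stratification of [T2]. Truncations are taken in fppf sheaves.

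**Lemma 2.1.**

1. *If $F$ is reduced and nonempty, it has a nonempty open substack with flat loops.*
2. *If $F$ has flat loops, then each $\tau_{\le i}F$, $i\ge 0$, is an f.p. Artin stack. Each $\pi_i(F,s)$, $i\ge1$, is a flat f.p. group algebraic space.*

*Proof.* For 1, apply generic flatness to the maps $F^{S^k}\to F$. All but finitely many of them are equivalences.

For 2, suppose $F$ is $n$-truncated with $n\ge1$, and put $F'=\tau_{\le n-1}F$. For $s\in F(T)$, the group $G=\Omega_s^nF$ is a flat f.p. algebraic space. We have $T\times_{F'}F=K(G,n)$, which is smooth and f.p. over $T$ by [T1, Cor. 3.2].

If $W\to F$ is an affine atlas, it follows that $W\times_{F'}W\rightrightarrows W$ is a smooth f.p. groupoid. Its quotient $F'$ is therefore an f.p. Artin stack. For $1\le k<n$, the map $\Omega^k_sF\to\Omega^k_sF'$ is locally $K(G,n-k)$, hence smooth and surjective. So $F'$ has flat loops, and we conclude by induction. ∎

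An f.p. group stack over a field has flat loops, by translation. Applying the lemma to $\Omega^i_xX$ shows that the homotopy sheaves in the definitions of "admissible" and "good" are algebraic groups.

**Lemma 2.2.** *Let $R=\operatorname{colim}R_j$ be a filtered colimit of noetherian rings, and let $F$ be f.p. over $R_0$. If $F_R$ is good, so is $F_{R_j}$ for large $j$.*

*Proof.* It suffices to show that the conditions on the $\pi_i$ define a constructible subset of an affine atlas of $F$. By Lemma 2.1 and noetherian induction, it is enough to consider an f.p. group algebraic space $G$ over an integral noetherian scheme. We must show that each of "affine" and "almost unipotent" holds for all fibres, or for none, over some dense open.

The reduced identity component of the geometric generic fibre is an extension of an abelian variety by a smooth connected affine group. That affine group either contains $\mathbb G_m$ or is a successive extension of copies of $\mathbb G_a$. These data decide both properties. They spread out over a dominant scheme of finite type, whose image contains a dense open. ∎

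## 3. Excision

An *excision square* is given by a ring $R$, an ideal $J$, and a map $Y\to\operatorname{Spec}R$ of one of two types.

* **(M)** $Y=\operatorname{Spec}R'$, where $R\to R'$ maps $J$ isomorphically onto an ideal of $R'$.
* **(B)** $J=(a,b)$ with $a$ a nonzerodivisor, and $Y=\{aT_1=bT_0\}\subset\mathbb P^1_R$.

Put $Z=\operatorname{Spec}R/J$ and $E=Y/J$. In type (B), $E=\mathbb P^1_Z$.

Both types are stable under flat base change, and $Y\to\operatorname{Spec}R$ is an isomorphism outside $Z$. Moreover
$$R=\mathcal O(Y)\times_{\mathcal O(E)}\mathcal O(Z).\tag{1}$$
In type (B) this follows from the exact sequence $0\to\mathcal O(-1)\to\mathcal O\to\mathcal O_Y\to0$ on $\mathbb P^1_R$.

**Theorem 3.1.** *The following statements hold for all $m\ge0$.*

**Exc($m$).** *For every admissible $m$-geometric stack $X$ and every excision square,*
$$X(R)\xrightarrow{\ \sim\ }X(Y)\times_{X(E)}X(Z).$$

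**Alg($m$).** *Let $R$ be noetherian and $J$-adically complete, with $R/J$ of finite type over $\mathbb Z$. Let $Y\to\operatorname{Spec}R$ be proper, and a closed immersion over the complement of $V(J)$. Let $F$ be a good stack that is f.p. and $m$-geometric over $Y$. Then*
$$F(Y)\xrightarrow{\ \sim\ }\lim_kF(Y/J^k).$$

Exc(0) is (1). In this section we show that Exc($m-1$) and Alg($m-1$) imply Exc($m$). In §4 we show that Exc($m$) implies Alg($m$).

**Lemma 3.2.** *Assume Alg($m-1$). Let $(R,J)$ be a henselian pair, and let $Y$ be either $\operatorname{Spec}R$ or of type (B). Let $F$ be a good stack that is smooth, f.p. and $(m-1)$-geometric over $Y$. Let $s\in F(E)$, and suppose $s^*L_{F/Y}$ is the pullback of a perfect complex on $Z$. Then $s$ extends to $Y$.*

*Proof.* By (F2) and Lemma 2.2, all the data descend to a finitely generated subring $R_0\subset R$ with an ideal $J_0\subset J$. In type (B) we take $J_0=(a,b)$. The henselization $R_0^h$ maps to $R$, so it suffices to extend $s$ over $R_0^h$. Until the last paragraph we work over the completion $\widehat R_0$.

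Let $N_k=J_0^k\mathcal O_Y/J_0^{k+1}\mathcal O_Y$. It is globally generated on $E$, which is $Z$ or $\mathbb P^1_Z$, so it has no higher cohomology. The dual of $s^*L_{F/Y}$ is the pullback of a connective perfect complex $\Theta$ on $Z$. The obstruction to extending a section from $Y/J_0^k$ to $Y/J_0^{k+1}$ therefore lies in
$$H^1\big(\Theta\otimes^L R\Gamma(E,N_k)\big)=0.$$
So $s$ extends formally. By Alg($m-1$), it extends over $\widehat R_0$.

The space of extensions of $s$ is a finitary functor on $R_0$-algebras. By (F4), it is nonempty on some smooth $R_0$-algebra $C$ mapping to $\widehat R_0$. The map $C\to R_0/J_0$ lifts to $C\to R_0^h$, which gives the required extension. ∎

*Proof of Exc($m$).* Applying Exc($m-1$) to the stacks $\operatorname{Isom}(x,y)$ shows that the map is a monomorphism, for every excision square. Both sides satisfy étale descent in $R$. So it suffices to show that a given point $(y,z,\alpha)$ of the target lies in the image étale-locally on $\operatorname{Spec}R$. This is clear outside $Z$.

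After étale localization, $z$ lifts to a chart $W\to X$. Together with $\alpha$, this gives a section $s$ over $E$ of $F=Y\times_XW$. The stack $F$ is good, and is smooth and $(m-1)$-geometric over $Y$. The complex $s^*L_{F/Y}$ is the pullback of $L_{W/X}|_Z$. If $F$ is not quasi-compact, replace it by a quasi-compact open containing $s(E)$.

Let $R^h$ be the henselization along $J$. In type (B), apply Lemma 3.2 over $R^h$. In type (M), apply it to the pair $(R'\otimes_RR^h,JR^h)$. This pair is henselian, because that property depends only on the ideal as a nonunital ring [SP, 09XI].

Since $F$ is finitary, $s$ extends to $Y$ after replacing $\operatorname{Spec}R$ by an étale neighbourhood of $Z$. Then $(y,z,\alpha)$ comes from $W(Y)\times_{W(E)}W(Z)$, which equals $W(R)$ by (1). ∎

## 4. Algebraization

Throughout this section we assume Exc($m$).

### 4.1 Formal gluing

**Lemma 4.1.** *Let $C$ be excellent, let $f\in C$, and let $\widehat C$ be the $f$-adic completion. Let $F$ be good, f.p. and $m$-geometric over $C$. Then*
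$$F(C)=F(\widehat C)\times_{F(\widehat C[1/f])}F(C[1/f]).$$

*Proof.* Fix $s\in F(C[1/f])$. For a $C$-algebra $D$, let $P(D)$ be the fibre of $F(D)\to F(D[1/f])$ over $s$. We must show that $P(C)=P(\widehat C)$.

The functor $P$ is a truncated finitary fppf sheaf, and it is trivial on $C[1/f]$-algebras. By (F4), $\widehat C\times C[1/f]$ is a filtered colimit of smooth faithfully flat $C$-algebras. Hence $P(C)=\operatorname{Tot}P(D^\bullet)$, where $D^k=\widehat C^{\otimes_C(k+1)}$.

The kernel $N$ of the multiplication map $D^k\to\widehat C$ is flat over $C$ and satisfies $N/fN=0$. So $f$ acts bijectively on $N$. Thus $D^k\to D^k[1/f]$ and $N$ form a square of type (M), and Exc($m$) gives $P(D^k)=P(\widehat C)$. These identifications are compatible with the cosimplicial maps. ∎

### 4.2 The generic fibre of a completion

Let $R,J,Y$ be as in Alg($m$), and let $f\in J$. Then $R$ is excellent and $f$-adically complete, and $U_f=Y[1/f]$ is affine.

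We work on the site of affine étale $Y$-schemes $V$. Let $\widehat V$ be the spectrum of the $f$-adic completion of $\mathcal O(V)$. If $V\to Y$ is surjective, then $\widehat V\to Y$ is faithfully flat, because every closed point of $Y$ lies in $Y/f$.

For a truncated stack $\Phi$ over $Y$ and an affine open $U\subset Y$, put
$$\Phi_f(U)=\text{global sections of the sheafification of }V\mapsto\Phi(\widehat V\times_YU).$$
This construction preserves finite limits in $\Phi$, and there is a natural map $\Phi(U)\to\Phi_f(U)$. For a commutative group $G$ over $U$, define $R\Gamma_f(U,G)$ in the same way from $V\mapsto R\Gamma_{\rm fppf}(\widehat V\times_YU,G)$.

**Lemma 4.2.** *For $F$ as in Alg($m$), the sheafification of $V\mapsto F(\widehat V)$ is $V\mapsto\lim_kF(V/f^k)$. Consequently*
$$F(Y)=\Big(\lim_kF(Y/f^k)\Big)\times_{F_f(U_f)}F(U_f).\tag{2}$$

*Proof.* Take a point of $\lim_kF(V/f^k)$. Étale-locally on $V$, its restriction to $V/f$ lifts to a chart $W$ of $F_V$. By smoothness, the lift extends compatibly to all $V/f^k$. Since $W$ is affine, it extends to $\widehat V$.

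So the natural map of presheaves is locally surjective. The same argument applies to all iterated Isom stacks of sections over $\widehat V$. Since the presheaves are truncated, the first assertion follows. To obtain (2), sheafify the cartesian squares of Lemma 4.1 and take global sections. ∎

**Lemma 4.3.** *Let $U\subset Y$ be an affine open.*

1. *$R\Gamma(U,\mathbb G_a)=R\Gamma_f(U,\mathbb G_a)$.*
2. *If $Q\to U$ is quasi-affine, then $Q(U)=Q_f(U)$.*
3. *Every point of $(B\mathrm{GL}_r)_f(U_f)$ comes from a vector bundle on $U_f$.*

*Proof.* 1. For a coherent sheaf $M$ on $Y$, the presheaf $V\mapsto M(\widehat V)$ is $R\lim M/f^kM$. Its cohomology is $R\Gamma(Y,M)$, by the theorem on formal functions. By filtered colimits, $V\mapsto M(\widehat V)$ is a sheaf with this cohomology for every quasi-coherent $M$. Take $M$ to be the pushforward of $\mathcal O_U$.

2. The affine case follows from 1. Whether a section lands in an open subscheme can be checked after the surjection $\widehat V\times_YU\to U$, for a cover $V$ of $Y$.

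3. Let $\widehat{\mathcal O}$ be the sheaf $V\mapsto\mathcal O(\widehat V)$. The given point is an $\widehat{\mathcal O}[1/f]$-module $\mathcal M$. On some affine étale cover $p\colon V\to Y$, it is associated with a finite projective $\mathcal O(\widehat V)[1/f]$-module $M$.

Choose a finitely generated $\mathcal O(\widehat V)$-submodule $L_0\subset M$ with $L_0[1/f]=M$. Let $\mathcal L_0\subset\mathcal M|_V$ be the associated subsheaf, and put
$$\mathcal L=\ker\big(\mathcal M\to p_*(\mathcal M|_V/\mathcal L_0)\big).$$
Restricting to the diagonal of $V\times_YV$ shows that $\mathcal L|_V\subset\mathcal L_0$. The two pullbacks of $\mathcal L_0$ to $V\times_YV$ are finitely generated and agree after inverting $f$. Hence $f^c\mathcal L_0\subset\mathcal L|_V$ for some $c$.

The quotient $\mathcal L|_V/f^c\mathcal L_0$ is the kernel of a map from the coherent $\mathcal O_V$-module $\mathcal L_0/f^c\mathcal L_0$ to a quasi-coherent one. So $\mathcal L|_V$ is associated with a submodule of $L_0$.

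Thus $\mathcal L$ is a coherent sheaf on the $f$-adic formal completion of $Y$. By Grothendieck's existence theorem, it is the completion of a coherent sheaf $N$ on $Y$. Then $N|_{U_f}$ induces $\mathcal M$, and it is a vector bundle by faithfully flat descent. ∎

Now suppose that $Y$ is reduced, and that $\eta\notin V(J)$ is a generic point of $Y$. Order the elements $f\in J$ with $f(\eta)\ne0$ by divisibility. The opens $U_f$ form a basis of neighbourhoods of $\eta$.

**Lemma 4.4.** *Let $G$ be a commutative flat f.p. group algebraic space near $\eta$, with $G_\eta$ almost unipotent. For all sufficiently divisible $f$,*
$$R\Gamma_{\rm fppf}(U_f,G)=R\Gamma_f(U_f,G).$$

*Proof.* The assertion depends only on $G_\eta$. It satisfies two-out-of-three in short exact sequences, since these spread out. The group $G_\eta$ is an extension of a unipotent group by a finite group of multiplicative type. So three cases suffice.

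*Unipotent groups.* These are successive extensions of subgroups of $\mathbb G_a$. A proper subgroup of $\mathbb G_a$ has quotient $\mathbb G_a$. Apply Lemma 4.3(1).

*Finite étale groups.* Let $j\colon U_f\to Y$ be the inclusion. Applying (F5) to the henselization of $V$ gives
$$R\Gamma(\widehat V\times_YU_f,G)=R\Gamma(V/f,Rj_*G).$$
Hence $R\Gamma_f(U_f,G)=R\Gamma(Y/f,Rj_*G)$. By proper base change and (F5) for $(R,f)$, this is $R\Gamma(Y,Rj_*G)=R\Gamma(U_f,G)$.

*Groups of multiplicative type killed by $p=\operatorname{char}\kappa(\eta)>0$.* Choose a regular affine neighbourhood $U$ of $\eta$ on which $p=0$, and a finite étale Galois cover $U'\to U$ splitting $G$. Let $T=\operatorname{Res}_{U'/U}\mathbb G_m$. A free resolution of the character module gives a resolution
$$0\to G\to T[p]^{r_0}\to T[p]^{r_1}\to\cdots$$
over $U$. Both cohomology theories vanish in negative degrees, so it suffices to treat $T[p]$.

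The Frobenius of $R/p$ is finite. So the Frobenius of $U'$ is a finite flat map, which we write as $U''\to U'$. Put $Q=(\operatorname{Res}_{U''/U}\mathbb G_m)/T$. Its generic fibre is smooth, connected, affine and killed by $p$, hence unipotent.

For $U_f\subset U$, let $W$ be $U_f$ or $\widehat V\times_YU_f$. The relative Frobenius of $W/U$ is an isomorphism, since a finite Frobenius commutes with étale base change and with completion. Therefore $W\times_UU''\to W\times_UU'$ is the Frobenius of $W\times_UU'$. It acts as multiplication by $p$ on the cohomology of $\mathbb G_m$. Taking cones gives, naturally in $W$,
$$R\Gamma(W,Q)=R\Gamma(W,T[p])[1].$$
So this case follows from the unipotent case. ∎

### 4.3 Proof of Alg($m$)

By noetherian induction, assume the statement for all proper closed subschemes of $Y$ and all $F$.

**Step 1: reductions.** Suppose $N\subset\mathcal O_Y$ is a nonzero square-zero ideal. Put $Y_0=Y/N$ and $N_k=N/(N\cap J^k\mathcal O_Y)$. For $K\in D^-_{\rm coh}(Y_0)$, the theorem on formal functions and the Artin–Rees lemma give
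$$R\mathrm{Hom}(K,N)=R\lim_kR\mathrm{Hom}(K,N_k).$$
By (F3), the statement for $Y_0$ then implies the statement for $Y$.

So we may assume that $Y$ is reduced. We may also assume that $Y$ has a generic point $\eta\notin V(J)$, since otherwise $J\mathcal O_Y=0$.

The stacks under consideration are closed under forming Isom stacks. So it suffices to show that each $\hat s\in\lim_kF(Y/J^k)$ comes from $F(Y)$.

Let $f\in J$ with $f(\eta)\neq0$. The induction hypothesis for the subschemes $Y/f^k$ gives
$$\lim_kF(Y/f^k)=\lim_kF(Y/J^k).$$
So $\hat s$ determines a point $s_f\in F_f(U_f)$. By (2), it suffices to find one $f$ for which $s_f$ comes from $F(U_f)$.

**Step 2: choosing a stratum.** Let $F'\subset F$ be a closed substack. By Grothendieck's existence theorem, $\hat s^{-1}(F')$ is the completion of a unique closed subscheme $Y(F')\subset Y$.

By Lemma 4.2, $\hat s$ is locally given by maps $\widehat V\to F$. The preimages of $F'$ and of $Y(F')$ in $\widehat V$ coincide, because they coincide modulo every power of $f$.

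Choose a closed substack $F_1$ minimal with $\eta\in Y(F_1)$. It is nonempty and reduced. By Lemma 2.1, it has a nonempty open $F^\circ$ with flat loops. Put $H=\tau_{\le1}F^\circ$. This is a reduced noetherian algebraic stack with affine stabilizers. Such a stack has a nonempty open that admits a quasi-affine map to some $B\mathrm{GL}_r$ [HR1, Prop. 2.6]. Shrinking $F^\circ$, we may assume that $H$ admits such a map.

Let $F_2=F_1\smallsetminus F^\circ$. By minimality, $\eta\notin Y(F_2)$. For sufficiently divisible $f$ we therefore have $U_f\subset Y(F_1)\smallsetminus Y(F_2)$ as schemes. Hence $s_f\in F^\circ_f(U_f)$.

**Step 3: the $1$-truncation.** By Lemma 4.3(3), the image of $s_f$ in $(B\mathrm{GL}_r)_f(U_f)$ comes from a map $U_f\to B\mathrm{GL}_{r,Y}$. The pullback of $H$ along this map is quasi-affine over $U_f$. By Lemma 4.3(2), the image of $s_f$ in $H_f(U_f)$ comes from some $t_f\in H(U_f)$.

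If $f$ divides $f'$, then $t_f$ and $t_{f'}$ have isomorphic images in $H_f(U_{f'})$. Their Isom space is quasi-affine, so Lemma 4.3(2) gives $t_f|_{U_{f'}}\cong t_{f'}$.

For $i\ge2$, the sheaf $\pi_i$ of $F^\circ$ descends to $H$. Let $G_i$ be its pullback along $t_f$. By Lemma 2.1, $G_i$ is a commutative flat f.p. group algebraic space, and its fibres are almost unipotent. Replacing $f$ by a multiple only restricts $G_i$ to a smaller open. Finitely many $G_i$ are nonzero, so we can fix one $f$ for which Lemma 4.4 holds for all of them.

**Step 4: the Postnikov tower.** Let $i\ge2$. Suppose the image of $s_f$ in $(\tau_{\le i-1}F^\circ)_f(U_f)$ comes from a section over $U_f$ that lifts $t_f$. Pull back $\tau_{\le i}F^\circ$ along this section. The result is an $i$-gerbe $\mathcal G$ over $U_f$ banded by $G_i$, and $s_f$ gives a point of $\mathcal G_f(U_f)$.

Such a gerbe is a fibre product $U_f\times_{K(G_i,i+1)}U_f$ [L, §7.2.2]. Lemma 4.4 and left exactness give $\mathcal G(U_f)=\mathcal G_f(U_f)$. So the image of $s_f$ at level $i$ also comes from a section over $U_f$.

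The tower is finite, so $s_f$ comes from $F^\circ(U_f)$. This proves Alg($m$) and completes the proof of Theorem 3.1. ∎

## 5. Proof of Theorem A

**Lemma 5.1.** *Let $\mathcal S$ be a class of $A$-algebras with the following properties.*

* **(S0)** *If $R\in\mathcal S$, then every $R$-algebra is in $\mathcal S$.*
* **(S1)** *If a filtered colimit is in $\mathcal S$, then so is one of its terms.*
* **(S2)** *If $R\to R'$ is an fppf cover and $R'\in\mathcal S$, then $R\in\mathcal S$.*
* **(S3)** *If $ab=0$ in $R$ and $R/a,\ R/b\in\mathcal S$, then $R\in\mathcal S$.*
* **(S4)** *If $R$ is a domain, $a\ne0$, and $R[t]/(at-b),\ R[t]/(bt-a)\in\mathcal S$, then $R\in\mathcal S$.*

*If $\mathcal S$ contains a faithfully flat $A$-algebra $B$, then $A\in\mathcal S$.*

*Proof.* Let $R\notin\mathcal S$. By (S1) and Zorn's lemma, there is an ideal $I$ maximal with $R/I\notin\mathcal S$. It is proper by (S0) and prime by (S3). So $R$ maps to a domain outside $\mathcal S$. By (S4), given $a,b\in R$, the ring $R$ maps to a ring outside $\mathcal S$ in which one of $a,b$ divides the other.

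Iterate transfinitely over all pairs, using (S1) at limit stages. This maps $R$ to a domain outside $\mathcal S$ in which any two elements of $R$ are comparable under divisibility.

Suppose $A\notin\mathcal S$. Repeating this construction countably many times and taking the colimit gives a valuation ring $V\notin\mathcal S$.

By (S0), $V\otimes_AB\in\mathcal S$. By (S1), some finitely generated $V$-subalgebra $C$ of it is in $\mathcal S$. The algebra $C$ is torsion-free, hence flat, hence finitely presented over $V$ [SP, 053E]. Its spectrum surjects onto $\operatorname{Spec}V$. So (S2) gives $V\in\mathcal S$, a contradiction. ∎

**Ordinary rings.** Let $X$ be admissible and $m$-geometric. We prove fpqc descent by induction on $m$; the affine case is classical.

Let $A\to B$ be faithfully flat, with Čech nerve $B^\bullet$. For an $A$-algebra $R$, put
$$X^+(R)=\operatorname{Tot}X(R\otimes_AB^\bullet).$$
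The induction hypothesis, applied to Isom stacks, shows that $X\to X^+$ is a monomorphism. Both functors are fppf sheaves by [T1]. Both satisfy excision, by Theorem 3.1 and the flatness of the $B^k$.

Fix $\xi\in X^+(A)$. Let $\mathcal S$ be the class of $A$-algebras $R$ such that $\xi_R$ lies in $X(R)$. It contains $B$, since the cover splits over $B$. Properties (S0) and (S2) are clear.

*(S1).* Let $R=\operatorname{colim}R_j\in\mathcal S$. Étale covers descend to a finite stage, so by (S2) we may assume that $\xi_R$ lifts to a chart $W\to X$. Let $P(C)$ be the fibre of $W(C)\to X^+(C)$ over $\xi_C$. Since $W$ is an fpqc sheaf,
$$P(C)=\operatorname{Tot}P_\bullet(C\otimes_AB^\bullet),\qquad P_k=\operatorname{Spec}B^k\times_XW.$$
Each $P_k$ is smooth over $B^k$, so $P$ is finitary by (F1). Since $P(R)$ is nonempty, so is some $P(R_j)$. Then $R_j\in\mathcal S$.

*(S3).* The ideal $N=(a)\cap(b)$ has square zero. The map $R/N\to R/a$ and the ideal $(b)/N$ form a square of type (M), so $R/N\in\mathcal S$. By (F3) and the equality $N=\operatorname{Tot}(N\otimes_AB^\bullet)$, we have
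$$X(R)=X(R/N)\times_{X^+(R/N)}X^+(R).$$
So $R\in\mathcal S$.

*(S4).* Consider the square of type (B). The two given rings are the standard affine opens of $Y$, and $R/(a,b)$ is a quotient of either one. So $\xi_Y$ and $\xi_Z$ lie in $X$. By excision, so does $\xi_R$.

Lemma 5.1 now gives $\xi\in X(A)$. Hence $X$ is an fpqc sheaf on ordinary rings. It is truncated there, so it also satisfies hyperdescent.

**Simplicial rings.** Let $A\to B^\bullet$ be an fpqc hypercover. Then $\pi_0B^\bullet$ is a hypercover of $\pi_0A$, and $\pi_kB^\bullet=\pi_kA\otimes_{\pi_0A}\pi_0B^\bullet$ has totalization $\pi_kA$.

Each map $\tau_{\le k}A\to\tau_{\le k-1}A$ is a square-zero extension by $\pi_kA[k]$, compatibly with flat base change. The derived form of (F3) gives, by induction on $k$,
$$X(\tau_{\le k}A)=\operatorname{Tot}X(\tau_{\le k}B^\bullet).$$
Derived Artin stacks satisfy $X(C)=\lim_kX(\tau_{\le k}C)$ [TV, App. C]. Passing to the limit proves Theorem A. ∎

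## 6. Proof of Theorem B

We use Artin's contraction theorem [A, Thms. 3.1 and 6.2] in the following form. Let $H$ and $K$ be separated algebraic spaces of finite type over a finitely generated ring. Let $I\subset\mathcal O_H$ be an ideal, and let $g\colon H/I\to K$ be proper and surjective. Assume:

* (i) for every coherent sheaf $M$ on the $I$-adic completion, $R^1g_*(I^kM/I^{k+1}M)=0$ for $k\gg0$;
* (ii) for every $k\ge1$, the map $g_*(\mathcal O/I^k)\times_{g_*(\mathcal O/I)}\mathcal O_K\to\mathcal O_K$ is surjective.

Then $g$ extends to a proper map $q\colon H\to G$, where $G$ is a separated algebraic space of finite type containing $K$ as a closed subspace, and $q$ identifies $H\smallsetminus V(I)$ with $G\smallsetminus K$.

Let $\mathcal S$ be the class of $A$-algebras $R$ for which $F_R$ is an algebraic space. Such an $F_R$ is separated and f.p., by descent of these properties. We check the hypotheses of Lemma 5.1. Property (S0) is clear, and (S2) is fppf descent of algebraic spaces.

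*(S1).* The sheaf $F$ is finitary, since $F(R)$ is the equalizer of $F(R\otimes B)\rightrightarrows F(R\otimes B\otimes B)$. Let $R=\operatorname{colim}R_j\in\mathcal S$. For some $j$ there are an f.p. algebraic space $G_j$ over $R_j$ and a map $G_j\to F_{R_j}$ that becomes an isomorphism over $R$.

After tensoring with $B$, this is a map of f.p. algebraic spaces, so it is an isomorphism for large $j$. Both sides are fpqc sheaves, so $G_j=F_{R_j}$.

*(S3) and (S4).* Let $Y$ be $\operatorname{Spec}R/a\sqcup\operatorname{Spec}R/b$ in the first case, and of type (B) in the second. Put $Z=V(a,b)$ and $E=Y\times_RZ$. By hypothesis, $F_Y$ and $F_Z$ are algebraic spaces. The space $F_E$ is $F_Z\sqcup F_Z$ or $\mathbb P^1\times F_Z$.

Descend these spaces and this identification to a finitely generated subring of $R$. Apply Artin's theorem there, with $I=(a,b)\mathcal O$ and $g$ the projection. In the first case $g$ is finite, so (i) and (ii) are automatic. In the second case $I$ is a quotient of $\mathcal O(1)$. Then (i) follows from Serre vanishing, and (ii) follows from $R^1g_*(I^k/I^{k+1})=0$.

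After base change to $R$ we obtain a proper map $q\colon F_Y\to G$, with $G$ a separated f.p. algebraic space. The maps $q$ and $\pi\colon F_Y\to F_R$ have the same geometric fibres, as sets.

After tensoring with $B$, form the scheme-theoretic image of $(\pi,q)$. Its formation commutes with flat base change, so it descends to a closed subsheaf $\Gamma\subset F_R\times_RG$. After tensoring with $B$, both projections from $\Gamma$ are proper and quasi-finite, hence finite. By descent of affine morphisms, $\Gamma\to G$ is finite. So $\Gamma$ is an algebraic space.

We claim that the finite surjection $\Gamma\to F_R$ is a closed immersion. This can be checked after tensoring with $B$, where $\mathcal O_\Gamma\subset\pi_*\mathcal O_{F_Y}$.

* In the first case, $\mathcal O_\Gamma$ consists of pairs of functions that agree over $Z$. Such pairs come from $\mathcal O_F$.
* In the second case, $\mathcal O_F\to\pi_*\mathcal O_{F_Y}$ is surjective, because the ideal of $F_Y$ in $\mathbb P^1\times F_R$ is a quotient of $\mathcal O(-1)$.

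Now choose an affine étale cover $V_0\to\Gamma$. By topological invariance of the étale site, each $V_0\otimes_AB^k$ extends uniquely to an étale cover of $F_{R\otimes B^k}$. These covers are affine, being thickenings of affine schemes. They therefore descend to an affine scheme $V$ with a map to $F_R$.

By descent, the diagonal of $F_R$ is a closed immersion, and $V\to F_R$ is étale and surjective. So $R\in\mathcal S$. Lemma 5.1 gives $A\in\mathcal S$. ∎

## 7. Proof of Theorem C

### The cover

Fix $n\ge2$ and put $t=x_0+\dots+x_n$. Define
$$\Lambda=\mathbb C[x_0,\dots,x_n]/(x_0\cdots x_n),\qquad C=\Lambda[1/t],\qquad P=\mathbb C[x_0,\dots,x_n][1/t],$$
$$A=\Lambda\times_CP,\qquad B=\Lambda\times_C(P\otimes_{\mathbb C}C),$$
where $P\otimes C\to C$ is multiplication.

The element $t$ is a nonzerodivisor on $A$ and on $B$, and $A/t=B/t=\Lambda/t$. After inverting $t$, the map $A\to B$ becomes the fppf cover $P\to P\otimes C$.

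It follows that $M\otimes_A^LB$ is concentrated in degree zero whenever $M$ is $t$-power torsion or an $A[1/t]$-module. For general $M$, the kernel and cokernel of $M\to M[1/t]$ are $t$-power torsion, so the same holds. Thus $A\to B$ is faithfully flat. Its Čech nerve satisfies $B^k[1/t]=P\otimes C^{\otimes(k+1)}$.

Let $A'$ be the henselization of $A$ at the origin of $\operatorname{Spec}\Lambda$. It is strictly henselian. A prime will denote base change to $A'$. For a simplicial scheme $T_\bullet$, write $H^*(T_\bullet,G)$ for the cohomology of $\operatorname{Tot}R\Gamma_{\text{ét}}(T_\bullet,G)$.

**Proposition 7.1.** *Let $G$ be a smooth commutative group scheme over $\mathbb C$. Let $G\to H$ be a homomorphism taking some $g\in G(\mathbb C)$ to a point $h$ of infinite order. Suppose that $H$ is an abelian variety, or that $H=\mathbb G_m$ and $n\ge3$. Then $H^n(\operatorname{Spec}B'^\bullet,G)\ne0$.*

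*Proof.* **Step 1: a class near the diagonal.** Let $\Pi$ be the poset of nonempty proper subsets of $\{0,\dots,n\}$. Give it the topology whose open sets are the downward closed sets. It is the face poset of the boundary of an $n$-simplex, so $H^{n-1}(\Pi,\mathbb Z)=\mathbb Z\gamma$ for a generator $\gamma$. Sending a point to its set of vanishing coordinates defines a continuous map $\operatorname{Spec}C\to\Pi$.

Let $\Pi_k\subset\Pi^{k+1}$ be the open set of tuples whose union is a proper subset. Taking the union is adjoint to the diagonal $\Pi\to\Pi_k$, so the diagonal is a homotopy equivalence. Hence $\gamma$ extends to a class on the simplicial space $\Pi_\bullet$.

Let $D_k\subset\operatorname{Spec}B^k[1/t]$ be the complement of the preimage of $\Pi_k$. It is cut out by the ideal $\mathfrak d\subset B^k$ generated by the products $\prod_{j=0}^kx_i^{(j)}$ for $0\le i\le n$. Here $x_i^{(j)}$ is the coordinate $x_i$ on the $j$-th factor $C$.

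In $B^k$, the difference $x_i^{(j)}-x_i$ is divisible by every power of $t$. Also $t^N\in(x_0^{k+1},\dots,x_n^{k+1})$ for large $N$. So $\mathfrak d$ contains an element of the form $t^N(1+tu)$. Therefore $D_k=V(\mathfrak d,1+tu)$ is closed in $\operatorname{Spec}B^k$.

The complements $W_k$ of the $D_k$ form a simplicial open subscheme containing $V(t)$, with $W_0=\operatorname{Spec}B$. Pull $\gamma$ back along $W'_\bullet[1/t]\to\Pi_\bullet$, and push it forward along $g\colon\mathbb Z\to G$. This gives a class
$$g\gamma\in H^{n-1}(W'_\bullet[1/t],G).$$

**Step 2: a consequence of vanishing.** Suppose $H^n(\operatorname{Spec}B'^\bullet,G)=0$. By Mayer–Vietoris, $g\gamma$ is the sum of a class from $W'_\bullet$ and a class from $\operatorname{Spec}B'^\bullet[1/t]$. By fppf descent, the second class comes from $A'[1/t]$.

Restrict along $\operatorname{Spec}\Lambda'\subset W'_0$. The first class vanishes, since $\Lambda'$ is strictly henselian. Thus, on $T=\operatorname{Spec}\Lambda'[1/t]$, the class $h\gamma\in H^{n-1}(T,H)$ comes from $H^{n-1}(A'[1/t],H)$.

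On a smooth variety, $H^q(-,\mathbb G_m)$ is torsion for $q\ge2$, by a theorem of Grothendieck. For an abelian variety $H$, the group $H^q(-,H)$ is torsion for $q\ge1$. Indeed, by Weil's extension theorem, the sheaf $H$ on the small étale site is the pushforward of its restriction to the generic point, and higher Galois cohomology is torsion.

The ring $A'[1/t]$ is a filtered colimit of étale $P$-algebras. We conclude that $h\gamma$ is torsion.

**Step 3: the class is not torsion.** For $\sigma\in\Pi$, let $\Lambda'_\sigma=\Lambda'/(x_i:i\in\sigma)$ and $T_\sigma=\operatorname{Spec}\Lambda'_\sigma[1/t]$. The ring $\Lambda'_\sigma$ is the henselization of a polynomial ring at the origin, and $t$ is a prime element of it. In particular $\operatorname{Pic}T_\sigma=0$. By the torsion statements above,
$$R\Gamma(T_\sigma,H)_{\mathbb Q}=H(T_\sigma)_{\mathbb Q}.$$

There are retractions $H(T_\sigma)\to H(\mathbb C)$, compatible as $\sigma$ varies. For an abelian variety, extend a section to $\Lambda'_\sigma$ and evaluate it at the origin. For $\mathbb G_m$, send $t^ku$, with $u$ a unit of $\Lambda'_\sigma$, to $u(0)$. We obtain maps
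$$R\Gamma(T,H)\to R\lim_\sigma R\Gamma(T_\sigma,H)_{\mathbb Q}\to R\lim_\sigma H(\mathbb C)_{\mathbb Q}.$$

In degree $n-1$ the target has cohomology $H(\mathbb C)_{\mathbb Q}$. The $T_\sigma$ are the preimages of the closures of the points of $\Pi$. These closures are acyclic, and the resulting Čech complex computes $R\Gamma(\Pi,\mathbb Z)$. So $h\gamma$ maps to $\pm h\ne0$. This contradicts Step 2. ∎

### Conclusion

Since $A'$ is strictly henselian, $H^n(A',G)=0$. So in the situation of Proposition 7.1, $K(G,n)$ fails descent along $A'\to B'$.

A commutative algebraic group $G$ over $\mathbb C$ surjects onto $G^0$, by multiplication by its number of components. If $G$ is not affine, it therefore surjects onto a nonzero abelian variety. If $G$ is affine and $G^0$ is not unipotent, it surjects onto $\mathbb G_m$. Together with Theorem A, this proves part 1.

For part 2, take $n=2$ and map $\mathbb Z$ to an elliptic curve by a point of infinite order. Then $H^2(\operatorname{Spec}B'^\bullet,\mathbb Z)\neq0$, so $K(\mathbb Z,2)$ fails descent. The higher cohomology of $\mathbb G_a$ on $\operatorname{Spec}B'^\bullet$ vanishes, so
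$$H^1(\operatorname{Spec}B'^\bullet,\mathbb G_a/\mathbb Z)=H^2(\operatorname{Spec}B'^\bullet,\mathbb Z)\ne0.$$

A nonzero class is a $\mathbb G_a/\mathbb Z$-torsor over $B'$ with a descent datum. The torsor is a smooth algebraic space surjecting onto $\operatorname{Spec}B'$. If it descended to an algebraic space over $A'$, that space would be smooth and surjective over a strictly henselian ring. It would then have a section, and the class would vanish. So the descent datum is not effective, and $B(\mathbb G_a/\mathbb Z)$ is not an fpqc stack. ∎
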